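\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\A{\mathsf{A}}
\def\p{\partial}
\def\l{\lambda}
\def\g{\gamma}
\def\k{\kappa}
\def\s{\sigma}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Sharp $L_p$ Brunn--Minkowski inequality]{The sharp $L_p$ Brunn--Minkowski inequality for convex bodies with reflection symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L_p$ Brunn--Minkowski inequality for all $p\geq-2$ and all convex bodies in $\RR^n$ that are invariant under an irreducible finite reflection group. For the symmetry group of the regular simplex, the exponent $-2$ is optimal in every dimension. This confirms, for reflection groups, a recent conjecture on the sharp negative exponent. As an application, we obtain uniqueness of invariant solutions to the $L_p$ Minkowski problem for $-2<p<0$.
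\end{abstract}
\maketitle

\section{Introduction}

The Brunn--Minkowski inequality governs uniqueness in the Minkowski problem, and its $L_p$ versions do the same for the $L_p$ Minkowski problem. These inequalities become stronger as $p$ decreases. For $p\geq1$ they hold for all convex bodies containing the origin. For $p<1$ the position of the origin matters, and for $p<0$ even central symmetry is not enough. It is therefore natural to ask \textit{how far below zero the exponent can be taken when the bodies have more symmetries}.

For $a,b>0$ and $\l\in[0,1]$, write
\[
M_p^\l(a,b)\coloneqq\big((1-\l)a^p+\l b^p\big)^{1/p},\qquad M_0^\l(a,b)\coloneqq a^{1-\l}b^\l .
\]
Let $K,L\subset\RR^n$, $n\geq2$, be convex bodies containing the origin in their interiors, with support functions $h_K,h_L$. Their $L_p$ combination is
\[
(1-\l)\cdot K+_p\l\cdot L\coloneqq\big\{x: \<x,\nu\>\leq M_p^\l(h_K(\nu),h_L(\nu))\text{ for all }\nu\in\SS^{n-1}\big\}.
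\]
We consider the following problem.

\medskip
\textit{Let $G\subset O(n)$ be an irreducible finite reflection group. For which $p$ does
\begin{equation}\label{BM}
|(1-\l)\cdot K+_p\l\cdot L|\geq M^\l_{p/n}(|K|,|L|)
\end{equation}
hold for all $G$-invariant convex bodies $K,L$ and all $\l\in[0,1]$?}
\medskip

Let us review what is known. For $p\geq1$, inequality \eqref{BM} is due to Firey \cite{Fir}, and Lutwak \cite{Lut} developed the associated Minkowski problem. B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ} conjectured \eqref{BM} for origin-symmetric bodies and $0\leq p<1$, and proved it in the plane. Saroglou \cite{Sar} treated unconditional bodies, building on Bollob\'as--Leader \cite{BL} and Cordero-Erausquin--Fradelizi--Maurey \cite{CFM}. B\"or\"oczky--Kalantzopoulos \cite{BK} proved the case $p=0$ for bodies with $n$ independent hyperplane symmetries. Kolesnikov--Milman \cite{KM} studied the local form of the inequality as a spectral gap estimate; see also \cite{CHLL,Put}. A proof of the origin-symmetric conjecture was recently given in \cite{OAI}.

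For a reducible group, Cartesian products violate \eqref{BM} for every $p<0$. The recent preprint \cite{Irr} obtains a range of negative exponents under irreducible symmetry and determines it in the plane. It also shows that, for the symmetry group of the regular simplex, both the inequality and uniqueness fail for every $p<-2$ \cite[Theorem 9.1, Corollary 9.2]{Irr}. It is conjectured there that the resulting bound is sharp in every dimension $n\geq3$ \cite[Conjecture 9.3]{Irr}. Our main result proves this for reflection groups.

\begin{thm}\label{main}
Let $G\subset O(n)$, $n\geq2$, be an irreducible finite reflection group. Then \eqref{BM} holds for all $G$-invariant convex bodies and all $p\geq-2$. If $G$ is the symmetry group of the regular simplex, then \eqref{BM} holds for all $G$-invariant convex bodies if and only if $p\geq-2$.
\end{thm}

In particular, \eqref{BM} holds with $p=-2$ for bodies that are invariant under permutations and sign changes of the coordinates. Our second result concerns the $L_p$ Minkowski problem. Let $S_K$ denote the surface area measure of $K$.

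\begin{thm}\label{unique}
Let $G$ be as in Theorem \ref{main}, and let $K,L$ be $G$-invariant convex bodies.
\begin{enumerate}
\item There holds
\[
\frac1{n|K|}\int_{\SS^{n-1}}\Big(\frac{h_K}{h_L}\Big)^2h_K\,dS_K\leq\Big(\frac{|K|}{|L|}\Big)^{2/n}.
\]
\item If $-2<p<0$ and $h_K^{1-p}dS_K=h_L^{1-p}dS_L$, then $K=L$.
\end{enumerate}
\end{thm}

\begin{rem}
By \cite[Corollary 9.2]{Irr}, part (2) fails for the simplex group for every $p<-2$. We do not treat uniqueness at $p=-2$. Our results also say nothing about irreducible groups that contain no irreducible reflection subgroup.
\end{rem}

We now describe the proof. As in \cite{Sar,BK}, we work in one chamber and take means coordinatewise. For the simplex group, the chamber is the cone of concave sequences. Theorem \ref{seq} below is an inequality for coordinatewise $p$-means in this cone, and we prove it by induction on the dimension.

The main idea is to intersect a family of sets with a growing regular permutohedron. The derivative of the volume is then a sum over facets of the permutohedron, and each facet is a product of two smaller regular permutohedra. On each factor, the ambient $p$-mean is a \emph{shifted} $p$-mean, which is larger than the ordinary one. We quantify this gain by a sharp boundary estimate (Lemma \ref{flow}). The two gains combine into a perfect square exactly when $p=-2$; see \eqref{square}. A Gr\"onwall argument then propagates convexity from small to large permutohedra. The groups of types $D$ and $E$ need one further truncation.

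\medskip
\textbf{Organization of the paper.} Section \ref{sec2} fixes notation and states the inequality for concave sequences. Section \ref{sec3} contains the estimates on the facets. Section \ref{sec4} propagates convexity and completes the induction. Theorems \ref{main} and \ref{unique} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Until the end of Section \ref{sec4}, we fix
\[
p\in(-2,0),\qquad\g\coloneqq1-p\in(1,3).
\]
We write $\RR_+=(0,\infty)$. Powers, means and inequalities of vectors are understood coordinatewise.

\subsection{Means and lower sets}
For $q\leq1$, the mean $M_q^\l$ is increasing, concave and homogeneous of degree one, hence superadditive. For $c\geq0$, define the shifted mean
\[
M^\l_{p,c}(b,b')\coloneqq M_p^\l(b+c,b'+c)-c .
\]
By superadditivity it is nondecreasing in $c$, so $M_{p,c}^\l\geq M_p^\l$. The mean of two sets is the set of means of their points.

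\begin{defn}
A set $A\subset\RR_+^d$ is a \emph{lower set} if $y\in A$ and $0<y'\leq y$ imply $y'\in A$. A nonempty bounded lower set is \emph{$c$-admissible} if it is closed under all the means $M_{p,c}^\l$, and \emph{admissible} if this holds with $c=0$. Lower sets $A_t$, with $t$ in an interval, form a \emph{$p$-convex family} if $M_p^\l(A_t,A_{t'})\subset A_{(1-\l)t+\l t'}$ for all $t,t',\l$.
\end{defn}

In the coordinates $(y+c)^p$, the shifted mean is the arithmetic mean. Thus $M^\l_{p,c}(A_0,A_1)$ is $c$-admissible when $A_0$ and $A_1$ are. Every $c$-admissible set is admissible. The box $P(a)\coloneqq\{y:0<y\leq a\}$ is $c$-admissible for every $c$. For $c>0$ and $\e\geq0$, we also set
\[
T^c_\e y\coloneqq(y^{-1}+\e c^{-1})^{-1}.
\]
This is the flow of the vector field $-y^2/c$.

\subsection{Concave sequences}\label{sec2.2}
Let $N=n+1\geq2$. For $y\in\RR^{n}$, put $y_0=y_N=0$ and
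\[
(\A y)_j\coloneqq2y_j-y_{j-1}-y_{j+1},\qquad C_N\coloneqq\{y:\A y\geq0\},\qquad\mu_N(A)\coloneqq|A\cap C_N| .
\]
We let $\mu_1$ be the unit mass on the point $C_1$. The core of the paper is the following statement, which we call $(H_N)$.

\begin{thm}\label{seq}
If $A_0,A_1\subset\RR_+^{n}$ are admissible and $\l\in[0,1]$, then
\[
\mu_N\big(M_p^\l(A_0,A_1)\big)\geq M^\l_{p/n}\big(\mu_N(A_0),\mu_N(A_1)\big).
\]
\end{thm}

Suppose that $\A a>0$, and write $\bar y_j=(y_{j-1}+y_{j+1})/2$. For $\xi\in[0,1]^n$, the linear system
\begin{equation}\label{cube}
y_j=\xi_ja_j+(1-\xi_j)\bar y_j,\qquad1\leq j\leq n,
\end{equation}
has a matrix whose inverse has nonnegative entries and positive diagonal. Its solution satisfies $y\leq a$ and $\A y\geq0$, and $\xi_j=(y_j-\bar y_j)/(a_j-\bar y_j)$. So \eqref{cube} is a diffeomorphism from $[0,1]^n$ onto the closure of $P(a)\cap C_N$. Moreover, each vector $\p y/\p\xi_j$ is nonzero and has nonnegative entries.

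Fix $1\leq k\leq n$, and put
\[
l\coloneqq N-k,\qquad\rho_j\coloneqq\min\{j/k,\,(N-j)/l\}.
\]
On the facet $y_k=a_k$, the concavity condition at $k$ holds automatically. Since $\rho$ is linear on both sides of $k$, this facet is
\begin{equation}\label{facet}
\{a_k\rho+b:\ b=(b',0,b''),\ b'\in C_k,\ b''\in C_l,\ b\leq a-a_k\rho\}.
\end{equation}
The \emph{regular sequence} is
\[
a^{N}_j\coloneqq j(N-j)/2 .
\]
It corresponds to the regular permutohedron. If $a=sa^N$, then $a-a_k\rho=(sa^k,0,sa^l)$.

\section{Estimates on the facets}\label{sec3}

Let $(A_t)$ be a $p$-convex family in $\RR^n_+$. We use $\alpha=a^p$ as the variable, and set
\begin{equation}\label{V}
V(t,\alpha)\coloneqq\mu_N(A_t\cap P(a)),\qquad D\coloneqq\frac n{|p|},\qquad\k_*\coloneqq-\frac1{D+1}=-\frac{\g-1}{n-1+\g}.
\end{equation}
Let $F_k$ be the $(n-1)$-dimensional volume of the part of the facet \eqref{facet} that lies in $A_t$, and put $W_k\coloneqq|p|^{-1}a_k^{1-p}F_k$. Thus $W_k=-\p V/\p\alpha_k$ whenever $V$ is $C^1$. This section is devoted to the following result.

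\begin{thm}\label{facetthm}
Let $N\geq3$, and assume $(H_m)$ for $2\leq m<N$. There is a conical neighborhood $U$ of $a^N$ such that each $W_k^{\k_*}$ is locally convex in $(t,\alpha)$ on the set where $a\in U$ and $W_k>0$.
\end{thm}

\subsection{A boundary estimate}
The first lemma does not involve $p$.

\begin{lem}\label{flow}
Let $N\geq2$ and $s>0$, and let $B\subset P(sa^N)$ be a lower set. Let $c_j=N-j$ for all $j$, or $c_j=j$ for all $j$. Then
\[
\mu_N(T_\e^cB)\geq e^{-\e sN(N-1)/4}\mu_N(B),\qquad\e\geq0 .
\]
\end{lem}

\begin{proof}
By symmetry, we may take $c_j=N-j$. Put $\Theta_j(y)=y_j^2/(N-j)$. Let $w\geq0$ be smooth on the closure of $P(a)$ and nonincreasing in each variable. Define positive measures $\omega_j$ by
\[
\int\phi\,d\omega_j\coloneqq-\int_{P(a)\cap C_N}\phi\,\p_jw\,dy+\int_{P(a)\cap C_N\cap\{y_j=a_j\}}\phi\,w .
\]
In this proof only, set
\[
V(a)=\int_{P(a)\cap C_N}w,\qquad V_k=\frac{\p V}{\p a_k},\qquad\Psi(a)=\sum_j\int\Theta_j\,d\omega_j .
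\]
The divergence theorem gives
\begin{equation}\label{euler}
\sum_j\int y_j\,d\omega_j=(N-1)V .
\end{equation}
We \textbf{claim} that
\begin{equation}\label{claim}
\Psi\leq\frac{sN(N-1)}4V\qquad\text{at }a=sa^N .
\end{equation}

We use induction on $N$, the case $N=1$ being empty. By \eqref{facet}, $V_k$ is the integral of $w(a_k\rho+b)$ over a product of two blocks. Let $\omega_j^k$, $j\neq k$, be the corresponding measures on this product. Differentiating $\Psi=-\int\Theta\cdot\nabla w+\sum_j\Theta_j(a)V_j$ in $a_k$, we obtain
\begin{equation}\label{dPsi}
\frac{\p\Psi}{\p a_k}=\frac{2a_k}{l}V_k+\sum_{j\neq k}\int\Big(\frac{(b_j+\rho_ja_k)^2}{N-j}-\rho_j\frac{a_k^2}{l}\Big)\,d\omega_j^k .
\end{equation}
Now let $a=sa^N$, so that $2a_k/l=sk$. For $j>k$, the integrand in \eqref{dPsi} equals $b_j^2/(N-j)+skb_j$. For $j<k$, it equals
\[
\frac{b_j^2}{k-j}-\frac{sl}2b_j-\frac{l}{(k-j)(N-j)}\Big(\frac{sj(k-j)}2-b_j\Big)\Big(\frac{sN(k-j)}2-b_j\Big).
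\]
Both brackets are nonnegative, because $b_j\leq sj(k-j)/2$. We apply the induction hypothesis and \eqref{euler} in each block, after integrating out the other block. This yields
\begin{align*}
\frac{\p\Psi}{\p a_k}&\leq s\Big[k+(k-1)\Big(\frac k4-\frac l2\Big)+(l-1)\Big(\frac l4+k\Big)\Big]V_k\\
&=s\Big[\frac{N(N-1)}4+\frac{N-k}2\Big]V_k .
\end{align*}
Let $E(s)=\Psi(sa^N)-\frac{sN(N-1)}4V(sa^N)$. Then
\[
E'\leq\sum_k\frac{N-k}2a_kV_k-\frac{N(N-1)}4V .
\]
On $P(sa^N)$ we have $\frac N2y_j-\frac1s\Theta_j\geq\frac{N-j}2y_j\geq0$. Integrating against $\omega_j$ and using \eqref{euler}, we find
\[
\sum_k\frac{N-k}2a_kV_k\leq\frac{N(N-1)}2V-\frac\Psi s .
\]
Hence $E'\leq-E/s$, that is, $(sE)'\leq0$. Since $sE\to0$ as $s\to0$, the claim follows.

Next, let $w(y)=\int\mathbf 1_B(y+z)\eta(z)\,dz$, where $\eta$ is a mollifier supported in $\RR^n_+$. Then $w$ is nonincreasing, $w\leq\mathbf 1_B$, and $w$ vanishes near the faces $y_j=sa_j^N$. The functions $w_\e=w\circ(T^c_\e)^{-1}$, extended by zero, are also nonincreasing and vanish near these faces. They satisfy $\p_\e w_\e=\Theta\cdot\nabla w_\e$. By \eqref{claim},
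\[
\frac d{d\e}\int_{C_N}w_\e\geq-\frac{sN(N-1)}4\int_{C_N}w_\e .
\]
We integrate in $\e$ and let the support of $\eta$ shrink to the origin. This completes the proof.
\end{proof}

\subsection{Shifted means}
We next convert such a boundary estimate into a better concavity exponent.

\begin{lem}\label{block}
Assume $(H_m)$, and put $d=m-1\geq1$. Let $c\in\RR^d_+$, let $Q\subset\RR_+^d$ be a box, and let $r\geq0$ satisfy
\begin{equation}\label{hyp}
\mu_m(T^c_\e B)\geq e^{-\e dr}\mu_m(B)\quad\text{for all admissible }B\subset Q\text{ and all }\e\geq0 .
\end{equation}
Then all $c$-admissible sets $B_0,B_1\subset Q$ satisfy
\begin{equation}\label{kappa}
\mu_m\big(M^\l_{p,c}(B_0,B_1)\big)\geq M_\k^\l\big(\mu_m(B_0),\mu_m(B_1)\big),\qquad\k\coloneqq\frac1d\Big(\frac\g{1+r}-\g+1\Big)\leq1 .
\end{equation}
\end{lem}

\begin{proof}
We first show that, for small $|\delta|$, for $\e=2\delta^2/\g$ and for all $b,b'\in Q$,
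\begin{equation}\label{point}
M_{p,c}^{1/2}(b,b')\geq(1-\e-C|\delta|^3)\,T^c_\e M_p^{1/2+\delta}(b,b'),
\end{equation}
where $C$ depends only on $p,c,Q$. It suffices to consider one coordinate. Write $b=\bar b(1-\s)$ and $b'=\bar b(1+\s)$, with $|\s|<1$. Since $c/\bar b$ is bounded below, we have
\[
M^{1/2}_{p,c}\geq(1+c_0\s^2)M_p^{1/2},\qquad M_p^{1/2+\delta}\leq(1+C_0|\delta\s|)M_p^{1/2},
\]
with positive constants $c_0,C_0$. These give \eqref{point} when $|\s|\geq C_0|\delta|/c_0$. For smaller $|\s|$, Taylor's formula gives
\[
\frac{M^{1/2}_{p,c}}{M_p^{1/2+\delta}}=1+\frac\g2\frac c{\bar b+c}\s^2-2\delta\s+O(|\delta|^3)\geq1-\e\Big(1+\frac{\bar b}c\Big)+O(|\delta|^3),
\]
and \eqref{point} follows again.

Put $B_t=M_{p,c}^t(B_0,B_1)$ and $u(t)=\log\mu_m(B_t)$. The sets $B_t$ form a $p$-convex family, so $e^{pu/d}$ is convex on $[0,1]$ by $(H_m)$. Thus $u$ is locally semiconcave on $(0,1)$, and $u(0+)\geq u(0)$, $u(1-)\geq u(1)$.

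Let $t$ be a point at which $u$ is twice differentiable, and take $\delta=\theta h$ with $\theta\in\RR$ fixed and $h\to0$. By \eqref{point},
\[
B_t\supset M_{p,c}^{1/2}(B_{t-h},B_{t+h})\supset(1-\e-C|\delta|^3)\,T_\e^cM_p^{1/2+\delta}(B_{t-h},B_{t+h}).
\]
From \eqref{hyp} and $(H_m)$ we obtain
\[
u(t)\geq\log M^{1/2+\delta}_{p/d}\big(e^{u(t-h)},e^{u(t+h)}\big)-\e d(1+r)+O(h^3).
\]
The terms of order $h^2$ give
\[
0\geq\frac12u''+2\theta u'+\frac p{2d}(u')^2-\frac{2d(1+r)}\g\theta^2 .
\]
Maximizing in $\theta$, we get $u''+\k(u')^2\leq0$ almost everywhere. The singular part of $u''$ is nonpositive. Hence $e^{\k u}/\k$ (or $u$, if $\k=0$) is concave, which proves \eqref{kappa}.
\end{proof}

The next lemma is a version of the classical product argument of Borell \cite{Bor} and Brascamp--Lieb \cite{BrL}.

\begin{lem}\label{product}
Suppose that the inequality in \eqref{kappa} holds for $(\mu_k,c',Q')$ with exponent $\k_1\leq1$, and for $(\mu_l,c'',Q'')$ with exponent $\k_2$. If $\k_1+\k_2>0$, then it holds for $(\mu_k\otimes\mu_l,(c',c''),Q'\times Q'')$ with exponent $\k=\k_1\k_2/(\k_1+\k_2)$.
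\end{lem}

\begin{proof}
Let $B_\l=M^\l_{p,c}(B_0,B_1)$. For $i\in\{0,\l,1\}$, define
\[
g_i(b'')=\mu_k\{b':(b',b'')\in B_i\},\qquad H_i(\tau)=\mu_l\{g_i>\tau\},\qquad I_i=\int_0^\infty H_i .
\]
Thus $I_i$ is the measure of $B_i$. Apply the first hypothesis to slices. It shows that the nonempty sets $\{g_i>\tau\}$ are $c''$-admissible, and that
\[
\{g_\l>M^\l_{\k_1}(\tau_0,\tau_1)\}\supset M^\l_{p,c''}\big(\{g_0>\tau_0\},\{g_1>\tau_1\}\big).
\]
The second hypothesis then gives
\[
H_\l\big(M^\l_{\k_1}(\tau_0,\tau_1)\big)\geq M^\l_{\k_2}\big(H_0(\tau_0),H_1(\tau_1)\big)
\]
whenever $H_0(\tau_0)$ and $H_1(\tau_1)$ are positive. For $i=0,1$ and $0<x<1$, define $\tau_i(x)$ by $\int_0^{\tau_i}H_i=xI_i$. These functions are locally Lipschitz, and $\tau_i'H_i(\tau_i)=I_i$ almost everywhere. Since $M^\l_{\k_1}$ is concave and homogeneous, we have $M^\l_{\k_1}(\tau_0,\tau_1)'\geq M^\l_{\k_1}(\tau_0',\tau_1')$. By H\"older's inequality,
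\[
I_\l\geq\int_0^1M^\l_{\k_2}\big(H_0(\tau_0),H_1(\tau_1)\big)\,M^\l_{\k_1}(\tau_0',\tau_1')\,dx\geq M^\l_\k(I_0,I_1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{facetthm}}\label{sec3.3}

\noindent\textbf{Step 1.} We normalize the facet. Let $\mu=\mu_k\otimes\mu_l$, and let $c\in\RR_+^{n-1}$ be $\rho$ with its $k$-th entry removed. Define
\[
B(t,\alpha)=\{(b',b'')\in\RR_+^{n-1}:a_k(\rho+b)\in A_t\cap P(a)\}.
\]
By \eqref{facet}, $W_k=|p|^{-1}a_k^{n-p}\mu(B)$. Hence $W_k^{\k_*}$ is a constant multiple of $\alpha_k\,\mu(B)^{\k_*}$.

Let $(t^\l,\alpha^\l)$, $0\leq\l\leq1$, be a segment, with corresponding sets $B^\l$. Put $\l'=\l\alpha_k^1/\alpha_k^\l$. Then
\[
M_p^\l\big(a_k^0(\rho+b^0),a_k^1(\rho+b^1)\big)=a_k^\l\,M_p^{\l'}(\rho+b^0,\rho+b^1).
\]
So the nonempty sets $B$ are $c$-admissible, and $B^\l\supset M_{p,c}^{\l'}(B^0,B^1)$. The convexity of $W_k^{\k_*}$ therefore follows from
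\begin{equation}\label{goal}
\mu\big(M_{p,c}^{\l'}(B^0,B^1)\big)\geq M^{\l'}_{\k_*}\big(\mu(B^0),\mu(B^1)\big).
\end{equation}

\noindent\textbf{Step 2.} We prove \eqref{goal}. Given $\eta>0$, choose $U$ so small that
\[
B\subset P(sa^k)\times P(sa^l),\qquad s=\frac{2(1+\eta)}{kl},
\]
for all $a\in U$. The shifts in the two blocks are $j/k$ and $(l-j)/l$. By Lemma \ref{flow}, \eqref{hyp} holds in the two blocks with
\[
d_1=k-1,\quad r_1=(1+\eta)\frac k{2l},\qquad\qquad d_2=l-1,\quad r_2=(1+\eta)\frac l{2k}.
\]
For each $i$ with $d_i>0$, let $\k_i$ be the exponent given by Lemma \ref{block}. Consider the quadratic form
\begin{align*}
q_\g(\s)&\coloneqq\frac1\g\Big[\sum_i\k_i(d_i\s_i)^2-\k_*\Big(\sum_id_i\s_i\Big)^2\Big]\\
&=\sum_i\frac{d_i\s_i^2}{1+r_i}-\frac{\g-1}\g\Big[\sum_id_i\s_i^2-\frac{(\sum_id_i\s_i)^2}{n-1+\g}\Big]
\end{align*}
in the variables $\s_i$ with $d_i>0$. Put $e_1=d_1(2l+k)$ and $e_2=d_2(2k+l)$, so that $e_1-e_2=(k-l)(N+1)$. For $\eta=0$ and $\g=3$, a direct computation gives
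\begin{equation}\label{square}
q_3(\s)=\frac{2e_1e_2}{3(N+1)}\Big(\frac{\s_1}{2l+k}+\frac{\s_2}{2k+l}\Big)^2\geq0 .
\end{equation}
Since $d_1+d_2=n-1$, the last bracket in $q_\g$ is positive definite. It is also nondecreasing in $\g$. Thus $q_\g$ is positive definite for our fixed $\g<3$ when $\eta=0$, and hence also for small $\eta>0$.

If only one $d_i$ is positive, this says that $\k_i>\k_*$, and \eqref{goal} follows. Otherwise, we test $q_\g$ with $(d_1\s_1,d_2\s_2)=(1,-1)$ and $(\k_2,\k_1)$. We obtain
\[
\k_1+\k_2>0,\qquad\frac{\k_1\k_2}{\k_1+\k_2}>\k_* .
\]
Now \eqref{goal} follows from Lemma \ref{product}. This completes the proof. \qed

\section{Convexity}\label{sec4}

We keep the notation \eqref{V} and put
\[
f\coloneqq V^{p/n}=V^{-1/D}.
\]
Our aim is to deduce the convexity of $f$ from that of the functions $W_k^{\k_*}$. We begin with the permutohedron itself, where we use the Bochner method of Shenfeld--van Handel \cite{SvH}.

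\begin{lem}\label{bochner}
Under the assumptions of Theorem \ref{facetthm}, let $V(\alpha)=\mu_N(P(a))$. Then $\nabla^2f\geq0$ at $a=sa^N$ for every $s>0$.
\end{lem}

\begin{proof}
Near such a point, $V$ is smooth and homogeneous of degree $-D$ in $\alpha$. Theorem \ref{facetthm}, with $A_t=\RR^n_+$, gives
\[
\nabla^2W_k[\zeta,\zeta]\leq\frac{D+2}{D+1}\frac{(\nabla^2V\zeta)_k^2}{W_k}.
\]
Euler's identity gives $\sum_k\alpha_k\nabla^2W_k=(D+2)\nabla^2V$. Define
\[
(\mathcal M\zeta)_k=\frac{\alpha_k(\nabla^2V\zeta)_k}{(D+1)W_k},\qquad(\zeta,\zeta')=\sum_k\frac{W_k}{\alpha_k}\zeta_k\zeta_k' .
\]
Then $\mathcal M$ is self-adjoint, and the two relations above yield $(\zeta,\mathcal M\zeta)\leq(\mathcal M\zeta,\mathcal M\zeta)$. So $\mathcal M$ has no eigenvalue in $(0,1)$.

By \eqref{cube}, any two of the facets $y_k=a_k$ meet in a face of codimension two. Hence the off-diagonal entries of $\mathcal M$ are positive. Since $\mathcal M\alpha=\alpha$, the Perron--Frobenius theorem shows that $1$ is the largest eigenvalue and is simple. Thus $\nabla^2V\leq0$ on $\alpha^\perp=\ker dV$, and so $\nabla^2f\geq0$ there. As $\nabla^2f\,\alpha=0$, the lemma follows.
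\end{proof}

In the next lemma, the number of variables $\alpha_k$ is arbitrary.

\begin{lem}\label{gronwall}
Let $V(t,\alpha)>0$ be of class $C^1$, and put $W_k=-\p V/\p\alpha_k$ and $f=V^{-1/D}$. Consider a curve $(t_0,s^p\alpha^0)$, $s_1\leq s<s_2$, with $s_1>0$ and $\alpha^0>0$. Assume that $V$ is smooth near the part $s>s_1$ of the curve, and that $\nabla^2V$ stays bounded as $s\downarrow s_1$. For each $k$, assume one of the following:
\begin{enumerate}
\item $W_k$ vanishes identically near the part $s>s_1$ of the curve;
\item $W_k>0$ on the curve, and $W_k^{\k_*}$ is locally convex near it.
\end{enumerate}
Let $m(s)$ be the least eigenvalue of the Hessian of $f$ in $(t,\alpha)$ along the curve. If $\liminf_{s\downarrow s_1}m(s)\geq0$, then $m\geq0$ on $(s_1,s_2)$.
\end{lem}

\begin{proof}
Fix $s_3<s_2$. The constants below are uniform on $(s_1,s_3]$. At a given $s$, let $\zeta$ be a unit eigenvector for $m(s)$, and let primes denote derivatives in the direction $\zeta$. Put $f_k=\p f/\p\alpha_k$. Then $f''=m$ and $f_k'=m\zeta_k$.

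In case (1), $f_k\equiv0$. In case (2), put $\phi=W_k^{\k_*}$ and $R=f/\phi$, so that $f_k=R^{D+1}/D$. In particular, $|R'|\leq C|m|$. Since $\phi''\geq0$, differentiating $f=R\phi$ twice gives
\[
R''\leq\frac{f''-2R'\phi'}\phi\leq C|m| .
\]
As $m$ is bounded, it follows that $f_k''\leq C|m|$.

The function $m$ is locally Lipschitz. At each point of differentiability, since $p<0$,
\[
\frac{dm}{ds}=ps^{p-1}\sum_k\alpha^0_kf_k''\geq-C|m| .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{seq}}]
For $N=2$, admissible sets are intervals and equality holds. Let $N\geq3$, and assume $(H_m)$ for $m<N$.

\medskip
\noindent\textbf{Step 1.} We reduce to a smooth family. For $\nu\in\RR^n_+$, put
\[
c_i(\nu)=\inf_{y\in A_i}\<\nu,y^p\>>0,\quad i=0,1,\qquad c_t=(1-t)c_0+tc_1 .
\]
The sets $\{y^p:y\in A_i\}$ are convex and are preserved by adding nonnegative vectors. So, up to a null set, $M_p^t(A_0,A_1)$ is given by the inequalities $\<\nu,y^p\>\geq c_t(\nu)$, $\nu\in\RR_+^n$. Choose a dense sequence $(\nu^i)$ in $\RR^n_+$, and define
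\[
g(y,t)=\sum_{i=1}^J\exp\big(\beta\,[c_t(\nu^i)-\<\nu^i,y^p\>]\big).
\]
The coordinates of a point of $C_N$ are mutually comparable, so each of the above inequalities cuts out a bounded part of $C_N$. By dominated convergence, $\mu_N\{g(\cdot,t)\leq1\}$ tends to $\mu_N(M_p^t(A_0,A_1))$ as $\beta\to\infty$ and then $J\to\infty$.

It therefore suffices to prove that $\mu_N(A_t)^{p/n}$ is convex in $t$, where from now on $A_t=\{g(\cdot,t)\leq1\}$. This is a $p$-convex family, because $g$ is convex in $(y^p,t)$. Moreover, $\p g/\p y_j>0$ for all $j$, and $g\to0$ as $y\to0$.

\medskip
\noindent\textbf{Step 2.} We check the regularity of $V$. In the coordinates \eqref{cube}, $V$ is an integral over $[0,1]^n$ of the form $\int\psi\,\mathbf 1_{\{g\leq1\}}$, where $\psi$ is smooth in all variables. On $\{g=1\}$ we have $\p g/\p\xi_j>0$ for every $j$.

Consider such an integral over a face of positive dimension. It is continuous in the parameters $(t,a)$. Differentiate it in a parameter, write $\delta(g-1)=-(\p_{\xi_j}g)^{-1}\p_{\xi_j}\mathbf 1_{\{g\leq1\}}$ for a free variable $\xi_j$, and integrate by parts. The result is a sum of integrals of the same form over this face and its facets. It follows that $V\in C^{n-1}$. It also follows that $V$ is smooth unless $g=1$ at a vertex, and that its derivatives stay bounded near such parameters.

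\medskip
\noindent\textbf{Step 3.} Fix $t_0\in(0,1)$, and follow the curve $t=t_0$, $a=sa^N$. Call $s$ \emph{exceptional} if $g=1$ at a vertex. There are finitely many such values. Before the first one, $V=\mu_N(P(a))$ near the curve, so $\nabla^2f\geq0$ by Lemma \ref{bochner}.

The least point of the $k$-th facet is the vertex $a_k\rho$. Thus $W_k>0$ until this vertex leaves $A_{t_0}$, and $W_k\equiv0$ afterwards. By Theorem \ref{facetthm}, Lemma \ref{gronwall} applies on each interval starting at an exceptional value and containing no other. If $n\geq3$, then $f\in C^2$, so $\nabla^2f\geq0$ along the whole curve.

If $n=2$, we must check that nonnegativity of $\nabla^2f$ passes across the exceptional values. The nonzero vertices are $a$, $v_1=(a_1,a_1/2)$ and $v_2=(a_2/2,a_2)$. The vertex $a$ leaves $A_{t_0}$ strictly before the other two.

When $a$ leaves, a small curvilinear triangle is removed. So $V=\mu_N(P(a))-\varrho\,\ell_+^2$, with $\ell=g(a,t)-1$ and a smooth function $\varrho>0$. Hence $\nabla^2V$ jumps down and $\nabla^2f$ jumps up.

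When $v_k$ leaves, we have $V=\tilde V-\varrho\,\ell_+^2$, with $\ell=1-g(v_k,t)$. Here $\tilde V$ is smooth and independent of $\alpha_k$, while $\ell$ depends only on $(t,\alpha_k)$ and $\p\ell/\p\alpha_k\neq0$. Given $\zeta$, change its $\alpha_k$-component so that $d\ell(\zeta)=0$. This does not change the limit of $\nabla^2f[\zeta,\zeta]$ from the right, and makes it equal to the limit from the left. Hence it is nonnegative. If $v_1$ and $v_2$ leave together, we change both components.

Thus $\nabla^2f\geq0$ for large $s$ in every dimension. For such $s$, $f=\mu_N(A_t)^{p/n}$ near the curve. This completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec5}

\subsection{Proof of Theorem \ref{main}}
By homogeneity, it suffices to prove \eqref{BM} when $|K|=|L|$. In that case the left-hand side is continuous and nondecreasing in $p$, and the right-hand side does not depend on $p$. So we may assume that $-2<p<-1$.

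We use standard facts on reflection groups from \cite[Chapters 1--2]{Hum}. Let $\beta_j$ be simple roots with $|\beta_j|^2=2$, and let $\Omega=\{x:\<x,\beta_j\>\geq0\text{ for all }j\}$. Points of $\Omega$ are nonnegative combinations of the simple roots. For $x,\nu\in\Omega$ and $\varphi\in G$, we have $\<x,\varphi\nu\>\leq\<x,\nu\>$. Hence, in $\Omega$, the bodies $K$, $L$ and their $L_p$ combination are cut out by the normals $\nu\in\Omega$ alone. The Coxeter graph of $G$ is either a path or of type $D_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$.

\medskip
\noindent\textbf{Case 1.} The graph is a path. Then $\<\beta_j,\beta_{j+1}\>\leq-1$, and the other pairs of simple roots are orthogonal. Define linear coordinates $y$ by $(\A y)_j=\<x,\beta_j\>$. They map $\Omega$ onto $C_N$. For $\nu=\sum_jm_j\beta_j\in\Omega$,
\[
\<x,\nu\>=\<y,\A m\>,\qquad(\A m)_j\geq\<\nu,\beta_j\>\geq0 .
\]
The set
\[
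A_K=\{y\in\RR_+^n:\<y,\A m\>\leq h_K(\nu)\text{ for all }\nu\in\Omega\}
\]
is therefore a bounded convex lower set. It is admissible because $M_p^\l\leq M_1^\l$. For $y\in A_K$ and $y'\in A_L$, superadditivity gives
\[
\<M_p^\l(y,y'),\A m\>\leq M_p^\l\big(\<y,\A m\>,\<y',\A m\>\big)\leq M_p^\l\big(h_K(\nu),h_L(\nu)\big).
\]
Thus $M_p^\l(A_K,A_L)\cap C_N$ lies in the image of the $L_p$ combination. Now \eqref{BM} follows from Theorem \ref{seq}.

\medskip
\noindent\textbf{Case 2.} The graph is of type $D_n$ or $E_n$. It consists of a path $1,\dots,n-1$ and one further node $*$, joined to the node $m$. Here $m=2$ for $D_n$ and $m=3$ for $E_n$. Write $x=z\beta_*+\sum_jy_j\beta_j$, and measure volume in these coordinates. Then $\Omega$ is given by
\[
2z\geq y_m,\qquad(\A y)_j\geq\delta_{jm}z\quad(1\leq j\leq n-1),
\]
where $\A$ now has size $n-1$.

Take finitely many $\nu^i$ in the interior of $\Omega$, and numbers $h_i^0,h_i^1>0$. As in Case 1, the sets
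\[
A_t=\{(z,y)\in\RR_+^n:\<x,\nu^i\>\leq M_p^t(h_i^0,h_i^1)\text{ for all }i\}
\]
form a $p$-convex family. By approximation, it suffices to show that $|A_t\cap\Omega|^{p/n}$ is convex in $t$ for generic $\nu^i,h_i^0,h_i^1$. Define
\[
V(t,\alpha)=|A_t\cap\Omega\cap\{z\leq a\}|,\qquad\alpha=a^p\in\RR_+ .
\]
Any three of the normals of this polytope are linearly independent. So its volume is a $C^2$, piecewise polynomial function of the support numbers. By genericity, for all but finitely many $t_0$, the function $V$ is smooth near $(t_0,\alpha)$ except for finitely many $\alpha$. For small $a$, $f=V^{p/n}$ is linear in $\alpha$ and independent of $t$. For large $a$, it equals $|A_t\cap\Omega|^{p/n}$. By Lemma \ref{gronwall}, it remains to show that $W^{\k_*}$ is convex where $W=-\p V/\p\alpha$ is positive.

The inverse of $\A$ is $\Gamma_{ij}=\min\{i,j\}(n-\max\{i,j\})/n$. Put $c_j=\Gamma_{jm}$ and $b_*=2-\Gamma_{mm}$. Then
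\[
\Omega\cap\{z=a\}=\{(a,a(c+b)):b\in C_n,\ b_m\leq b_*\}.
\]
Let $Q$ be a box with $m$-th side $b_*$ and with the other sides so large that they impose no constraint in $C_n$. Step 1 of Section \ref{sec3.3} applies without change. It reduces the problem to \eqref{goal} for $\mu_n$ and $c$-admissible subsets of $Q$. Put $d=n-1$. The exponent in Lemma \ref{block} is at least $\k_*$ if and only if $1+r\leq(d+\g)/(\g-1)$. As $\g<3$, it suffices to verify \eqref{hyp} with some $r\leq n/2$.

Let $B\subset Q$ be admissible, and choose $r_B$ so that $\mu_n(r_BP(c))=\mu_n(B)$. With $\l=\e r_B/(1+\e r_B)$, and since $p<-1$,
\[
T_\e^cB\supset(1+\e r_B)^{-1}M_p^\l\big(B,r_BP(c)\big).
\]
By $(H_n)$, we get $\mu_n(T^c_\e B)\geq e^{-\e dr_B}\mu_n(B)$. So \eqref{hyp} holds with $r^d=\mu_n(Q)/\mu_n(P(c))$.

In the coordinates $\A b$, the set $Q\cap C_n$ is the coordinate simplex with intercepts $b_*/\Gamma_{mj}$. The set $P(c)\cap C_n$ contains the coordinate simplex with intercepts
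\[
\min_i\frac{\Gamma_{im}}{\Gamma_{ij}}=\min\Big\{\frac mj,\frac{n-m}{n-j}\Big\}.
\]
Consequently,
\[
r^{n-1}\leq\binom{n-1}{m-1}^2\Big(\frac{nb_*}{m^2}\Big)^{n-m}\Big(\frac{nb_*}{(n-m)^2}\Big)^{m-1}.
\]
For $E_n$, we have $nb_*=9-n$, and the right-hand side is less than $1$. For $D_n$, we have $nb_*=4$, and it equals $4(n-1)^2/(n-2)^2$. This is less than $(n/2)^{n-1}$ when $n\geq5$. For $D_4$, put $u=\A b\geq0$. The two sets are
\[
\{u_1+2u_2+u_3\leq2\}\quad\text{and}\quad\{3u_1+2u_2+u_3\leq2,\ u_1+2u_2+3u_3\leq2\}.
\]
Their volumes are $2/3$ and $1/9$, so $r^3=6<2^3$. In all cases $r\leq n/2$, and \eqref{BM} is proved.

\medskip
\noindent\textbf{Sharpness.} The failure for $p<-2$ is due to \cite[Theorem 9.1]{Irr}. We include a short verification. Let $S_N$ permute the coordinates of the hyperplane $\{\sum_ix_i=0\}\subset\RR^N$. Put
\[
z_k=N-2k,\qquad a_k(t)=a_k^N(1+ptz_k)^{1/p}.
\]
Let $K_t$ be defined by $\sum_{i\in S}x_i\leq a_{|S|}(t)$ for all nonempty proper subsets $S$. Then $K_{-t}=-K_t$, and $\frac12\cdot K_t+_p\frac12\cdot K_{-t}\subset K_0$. Up to a constant factor, $|K_t|$ equals $v(t)=\mu_N(P(a(t)))$.

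Let $F_k(t)$ be the volume of the facet \eqref{facet}. For $j<k$, the logarithmic derivative of $a_j-\rho_ja_k$ at $t=0$ is $3l+(k-2j)$. By the symmetry $j\mapsto k-j$, the term $k-2j$ does not change the volume of the left block to first order. The right block is analogous. Hence
\[
(\log F_k)'(0)=3l(k-1)-3k(l-1)=-3z_k .
\]
Since $v'=\sum_kF_ka_k'$ and $a_k''(0)=(1-p)a_k^Nz_k^2$, we obtain
\[
v''(0)=-(p+2)\sum_ka_k^NF_k(0)z_k^2 .
\]
If $p<-2$, then $|K_t|=|K_{-t}|>|K_0|$ for small $t\neq0$, and \eqref{BM} fails. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{unique}}
Let $d\pi_K=h_K\,dS_K/(n|K|)$, which is a probability measure. For (1), we may assume that $|K|=|L|$. By Theorem \ref{main}, the function $\l\mapsto|(1-\l)\cdot K+_{-2}\l\cdot L|$ attains its minimum at $\l=0$. Aleksandrov's variational formula for Wulff shapes \cite[Section 7.5]{Sch} gives
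\[
0\leq\frac12\int\big(1-(h_K/h_L)^2\big)h_K\,dS_K ,
\]
which is (1).

For (2), put $q=-p\in(0,2)$. The equality of the two measures, Jensen's inequality and (1) give
\[
\frac{|L|}{|K|}=\int\Big(\frac{h_K}{h_L}\Big)^qd\pi_K\leq\Big(\int\Big(\frac{h_K}{h_L}\Big)^2d\pi_K\Big)^{q/2}\leq\Big(\frac{|K|}{|L|}\Big)^{q/n}.
\]
Thus $|L|\leq|K|$, and by symmetry $|L|=|K|$. Equality then holds in Jensen's inequality, so $h_L=h_K$ on the support of $S_K$. Since $K$ is the intersection of its supporting half-spaces with normals in this support, we have $L\subset K$. The volumes are equal, and therefore $K=L$. \qed

\begin{thebibliography}{99}

\bibitem{BL} B. Bollob\'as and I. Leader, Products of unconditional bodies, in \emph{Geometric Aspects of Functional Analysis}, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995.

\bibitem{Bor} C. Borell, Convex set functions in $d$-space, \emph{Period. Math. Hungar.} 6 (1975), 111--136.

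\bibitem{BK} K. J. B\"or\"oczky and P. Kalantzopoulos, Log-Brunn--Minkowski inequality under symmetry, \emph{Trans. Amer. Math. Soc.} 375 (2022), 5987--6013.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, The log-Brunn--Minkowski inequality, \emph{Adv. Math.} 231 (2012), 1974--1997.

\bibitem{BrL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CHLL} S. Chen, Y. Huang, Q.-R. Li and J. Liu, The $L_p$-Brunn--Minkowski inequality for $p<1$, \emph{Adv. Math.} 368 (2020), 107166.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004), 410--427.

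\bibitem{Fir} W. J. Firey, $p$-means of convex bodies, \emph{Math. Scand.} 10 (1962), 17--24.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Irr} \emph{Irreducibility in the $L_p$ Minkowski problem}, preprint, arXiv:2612.22683 (2026).

\bibitem{KM} A. V. Kolesnikov and E. Milman, Local $L^p$-Brunn--Minkowski inequalities for $p<1$, \emph{Mem. Amer. Math. Soc.} 277 (2022), no. 1360.

\bibitem{Lut} E. Lutwak, The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem, \emph{J. Differential Geom.} 38 (1993), 131--150.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Put} E. Putterman, Equivalence of the local and global versions of the $L^p$-Brunn--Minkowski inequality, \emph{J. Funct. Anal.} 280 (2021), 108956.

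\bibitem{Sar} C. Saroglou, Remarks on the conjectured log-Brunn--Minkowski inequality, \emph{Geom. Dedicata} 177 (2015), 353--365.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{SvH} Y. Shenfeld and R. van Handel, Mixed volumes and the Bochner method, \emph{Proc. Amer. Math. Soc.} 147 (2019), 5385--5402.

\end{thebibliography}
\end{document}
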